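\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{{\mathbf C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\TF}{\operatorname{TF}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\heading}[1]{\vspace{.8em}\noindent{\bf #1}\;\;}

\begin{document}

\title[Representability for framed sheaves]{A short proof of representability for moduli of framed sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14D22; Secondary 14D20}

\maketitle

\heading{Introduction.}
A moduli scheme of sheaves is usually obtained from a Quot scheme by dividing out the choice of a basis of sections. Stability conditions are imposed to make the quotient exist, as in the theory of framed modules of Huybrechts and Lehn \cite{HL1}. Nevins \cite{N1} showed that, for sheaves on a surface framed along a curve by a suitable bundle, no stability condition is needed. We give a short proof of his theorem by showing that, locally on the moduli functor, the framing selects a basis of sections. There is then no quotient to take.

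\vspace{.5em}

Throughout, $S$ is a smooth connected projective surface over $\C$, $D\subset S$ is a smooth connected complete curve with ideal sheaf $I$ and normal bundle $N$, and $E$ is a vector bundle of rank $r$ on $D$. A subscript $T$ denotes pullback to a product with $T$. A {\em family} over a $\C$-scheme $T$ is a pair $(\cE,\phi)$, where $\cE$ is a finitely presented $T$-flat sheaf on $S\times T$ with torsion-free fibers and $\phi:\cE|_{D\times T}\to E_T$ is an isomorphism. Isomorphisms of families are required to respect $\phi$. We write $\TF_S(E)(T)$ for the set of isomorphism classes of families over $T$.

\vspace{.5em}

The hypothesis on the framing bundle is
\begin{equation}\label{vanishing}
H^0\big(D,\End E\otimes N^{-k}\big)=0\qquad\text{for every } k\geq 1.
\end{equation}
It holds, for instance, if $D^2>0$ and $E$ is semistable, or if $N$ has degree zero and infinite order and $E$ is trivial.

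\begin{thm}[Nevins]\label{main}
Under hypothesis \eqref{vanishing}, there is a scheme representing $\TF_S(E)$.
\end{thm}

\noindent
Nevins also allows $E$ to vary over a parameter scheme. Our argument gives that version as well, as we check in the last section.

\vspace{.5em}

The proof in \cite{N1} begins by constructing moduli schemes of framed bundles on the infinitesimal neighborhoods $D^{(n)}$ of $D$. These form a tower of affine bundles, obtained from a change-of-rings spectral sequence and universal extensions. Open pieces of $\TF_S(E)$ are then cut out of a relative Quot scheme over a Grassmann bundle over this tower. Bruzzo and Markushevich \cite{BM} later gave a different construction, which is adapted to sheaves on fourfolds in \cite{AKL}. They combine a boundedness theorem of Lehn \cite{L} with the invariant-theoretic construction of \cite{HL1}, and they also obtain quasi-projectivity. However, they require $D^2>0$ and a bound on the slopes of subsheaves of $E$, so their result does not contain Theorem \ref{main}.

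The proof below needs none of these auxiliary moduli spaces of framed objects. Hypothesis \eqref{vanishing} says that a \v{C}ech differential is injective. A left inverse of this linear map singles out a trivialization of every family on an affine open part of $D^{(n)}$ (Proposition \ref{frames}). Sections of framed sheaves thereby acquire coordinates, and these coordinates select the basis.

\vspace{.5em}

Two ideas are taken from \cite{N1}: applying \eqref{vanishing} one order at a time, and detecting the sections of a twist of a torsion-free sheaf on $D^{(n)}$ before passing to a Quot scheme. No result of that paper is used. A related precedent is \cite{N2}, which treats certain ruled surfaces on which the framed sheaves in question all restrict to one fixed bundle on $D^{(n)}$. Normalizing transition matrices order by order is a classical device, in the spirit of Birkhoff factorization and Kuranishi's gauge fixing; see \cite{G} for its use near a rational curve in a surface. Our open cover imitates the standard cover of a Grassmannian.

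\heading{Natural trivializations near $D$.}
Note first that, for any family $(\cE,\phi)$, the sheaf $\cE$ is locally free of rank $r$ along $D\times T$. Indeed, a fiber $\cE_t$ is torsion-free, hence free at the generic point of $D\times t$, and so has rank $r$. By Nakayama's lemma it has $r$ generators at each point of $D\times t$, so it is free there. By flatness, so is $\cE$ \cite[Lemma 2.1.7]{HL2}.

Cover the curve $D$ by two nonempty affine open sets $D_1$, $D_2$ on which $E$ is trivial, and put $D_{12}=D_1\cap D_2$. Let $D^{(n)}\subset S$ be defined by $I^{n+1}$, and let $D_i^{(n)}$ and $D_{12}^{(n)}$ be the corresponding affine open subschemes of $D^{(n)}$. Write $F_i^{(n)}$ for the trivial bundle of rank $r$ on $D_i^{(n)}$, and identify $F_i^{(0)}$ with $E|_{D_i}$ once and for all.

\begin{defn}
An {\em $n$-frame} of a family $(\cE,\phi)$ over $T$ is a pair of isomorphisms
\[
\tau_i:\cE|_{D_i^{(n)}\times T}\longrightarrow \big(F_i^{(n)}\big)_T\qquad (i=1,2)
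\]
such that $\tau_i$ restricts to $\phi$ on $D_i\times T$.
\end{defn}

\begin{prop}\label{frames}
Assume \eqref{vanishing}. For each $n\geq 0$ one can assign an $n$-frame to every family, compatibly with isomorphisms of families and with base change.
\end{prop}

\begin{proof}
For $n=0$ take $\phi$. Let $n\geq 1$, and suppose that $(n-1)$-frames have been assigned. Put
\[
G=\End E\otimes N^{-n},\qquad C=\Gamma(D_1,G)\oplus\Gamma(D_2,G),
\]
and let $M_n$ be the space of homomorphisms $F_2^{(n)}\to F_1^{(n)}$ over $D_{12}^{(n)}$. Since $I^n/I^{n+1}=N^{-n}$, restriction gives an exact sequence
\begin{equation}\label{matrices}
0\to\Gamma(D_{12},G)\to M_n\to M_{n-1}\to 0.
\end{equation}
The linear map
\[
\delta: C\to M_n,\qquad \delta(a_1,a_2)=a_1-a_2,
\]
has kernel $H^0(D,G)=0$. Fix a $\C$-linear map $\rho:M_n\to C$ with $\rho\delta=\id$. We keep the names $\delta$ and $\rho$ after extending scalars.

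Now take a family over $T=\spec A$. Its assigned $(n-1)$-frame lifts to an $n$-frame $(\tau_1,\tau_2)$: homomorphisms of vector bundles lift because $D_i^{(n)}\times T$ is affine, and the lifts are isomorphisms by Nakayama's lemma. Let $g=\tau_1\tau_2^{-1}\in M_n\otimes A$ be the transition matrix. The set of all lifts consists of the pairs
\[
\big((1+a_1)\tau_1,\ (1+a_2)\tau_2\big),\qquad a=(a_1,a_2)\in C\otimes A.
\]
Since $I\cdot I^n=0$ on $D^{(n)}$ and $g$ reduces modulo $I$ to the identity of $E$, the transition matrix of such a pair is
\[
(1+a_1)\,g\,(1-a_2)=g+\delta(a).
\]
Applying $\rho$ gives $\rho(g)+a$. Hence {\em exactly one lift has its transition matrix in the kernel of $\rho$}, and we assign this lift to the family. The condition that defines it is preserved by isomorphisms of families and by ring maps $A\to A'$. By uniqueness, the assignment is compatible with both, and so it glues over an arbitrary $T$.
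\end{proof}

\heading{Proof of Theorem \ref{main}.}
We use the following standard facts. In them, $p:S\times T\to T$ is the projection, and $\cG$, $\cH$ are finitely presented sheaves on $S\times T$ with $\cG$ flat over $T$. (The references for the first three treat noetherian $T$; the usual limit arguments remove this restriction.)
\begin{enumerate}
\item[(F1)] The set of $t\in T$ for which $\cG_t$ is torsion-free is open \cite[Proposition 2.3.1]{HL2}.
\item[(F2)] The set of $t$ for which $\cG_t$ is globally generated and has no higher cohomology is open. Over it, $p_*\cG$ is a vector bundle whose formation commutes with base change, and $p^*p_*\cG\to\cG$ is surjective \cite[\S 5]{M}, \cite[\S 3]{Ni}.
\item[(F3)] Flat families of quotients of a fixed coherent sheaf on $S$ are represented by a scheme, the Quot scheme. The functor $T'\mapsto\Hom(\cH_{T'},\cG_{T'})$ on $T$-schemes is also represented by a scheme \cite[\S\S 3, 5]{Ni}.
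\item[(F4)] A Zariski sheaf that is covered by representable open subfunctors is representable \cite[Tag 01JJ]{St}.
\end{enumerate}

Fix an ample line bundle $\cO(1)$ on $S$. Given $m,n\geq 0$, consider the vector space $V=\Gamma\big(D_1^{(n)},F_1^{(n)}(m)\big)$, which does not depend on any family. Restricting sections to $D_1^{(n)}\times T$ and applying the map $\tau_1$ of Proposition \ref{frames}, we obtain for every family an $\cO_T$-linear map
\[
j:p_*\cE(m)\longrightarrow V\otimes\cO_T,
\]
compatible with isomorphisms and base change. For a linear map $\lambda:V\to\C^h$, let $Z=Z(m,n,\lambda)\subseteq\TF_S(E)$ consist of the families such that
\begin{enumerate}
\item[a.] every fiber $\cE_t(m)$ is globally generated and has no higher cohomology, and
\item[b.] $\lambda j:p_*\cE(m)\to\cO_T^h$ is an isomorphism.
\end{enumerate}
By (F2), $Z$ is an open subfunctor. Moreover, $(\lambda j)^{-1}$ followed by evaluation equips each family in $Z(T)$ with a surjection
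\[
q_{\cE,\phi}:\cO(-m)^h_T\longrightarrow\cE,
\]
again compatible with isomorphisms and base change. We verify the hypotheses of (F4).

\vspace{.5em}

{\em The subfunctors $Z$ cover $\TF_S(E)$.} Let $(\cE,\phi)$ be a family over a field $K\supseteq\C$. By Serre's theorems, (a) holds for some $m$. The kernels of the restriction maps
\[
H^0(\cE(m))\longrightarrow H^0\Big(\cE(m)|_{D_1^{(n)}\times\spec K}\Big)
\]
decrease with $n$. A section that lies in all of them has zero germ at each point of $D_1\times\spec K$, by Krull's intersection theorem, and so vanishes because $\cE$ is torsion-free. As $h=\dim_K H^0(\cE(m))$ is finite, $j:H^0(\cE(m))\to V\otimes K$ is injective for some $n$. Choose a basis of $V$. The coordinate functions, composed with $j$, span the dual of $H^0(\cE(m))$, so some $h$ of them form a basis of this dual. These $h$ coordinates define a map $\lambda$ satisfying (b).

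\vspace{.5em}

{\em $\TF_S(E)$ is a Zariski sheaf.} An automorphism $\alpha$ of a family in $Z$ satisfies $\alpha\circ q_{\cE,\phi}=q_{\cE,\phi}$, and so is the identity. Every family lies in some $Z$ locally on its base, so no family has a nontrivial automorphism. Thus isomorphisms between families are unique when they exist. It follows that local isomorphisms glue, and that local families which are isomorphic on overlaps glue too, the cocycle condition being automatic.

\vspace{.5em}

{\em Each $Z$ is representable.} Let $R$ be the functor of isomorphism classes of triples $(\cE,\phi,q)$, where $(\cE,\phi)$ is a family in $Z$ and $q:\cO(-m)^h_T\to\cE$ is any surjection. Then $R$ is a scheme. Indeed, regard $E$ as a sheaf on $S$. By (F3), there is a scheme parametrizing flat quotients $\cE$ of $\cO(-m)^h_T$ together with a homomorphism $\cE\to E_T$, or equivalently a homomorphism $\phi:\cE|_{D\times T}\to E_T$. Inside it, $R$ is defined by the conditions that the fibers be torsion-free, that $\phi$ be an isomorphism, and that (a) and (b) hold. These are all open. (For the condition on $\phi$, remove the image under the proper map $p$ of the support of its cokernel, and then that of its kernel. The kernel of a surjection onto a vector bundle commutes with base change.)

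Let $\pi:R\to Z$ forget $q$, and define $\sigma:Z\to R$ by $\sigma(\cE,\phi)=(\cE,\phi,q_{\cE,\phi})$. By Yoneda's lemma, $e=\sigma\pi$ is an endomorphism of the scheme $R$. Since $\pi\sigma=\id$, the map $\sigma$ identifies $Z(T)$ with $\{x\in R(T): e(x)=x\}$ for every $T$. So $Z$ is represented by the inverse image of the diagonal under $(\id,e):R\to R\times R$. The theorem now follows from (F4). \qed

\heading{Varying the framing bundle.}
Let $U$ be a $\C$-scheme, and let $E$ be a vector bundle on $D\times U$ such that $E_u$ satisfies \eqref{vanishing} for every $u\in U$. Then $\TF_S(E)$, defined as before on $U$-schemes $T$, is also represented by a scheme.

It suffices to construct the subfunctors $Z$ over each affine open subset of $U$, so let $U=\spec B$. Take any cover of $D$ by two nonempty affine open sets. Replace $S$ and its subschemes by their products with $U$, and take linear maps and tensor products over $B$. The argument above then applies as written, once we justify the three choices made in it.

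{\em The bundles $F_i^{(n)}$.} Their triviality was never used. Put $F_i^{(0)}=E|_{D_i\times U}$, and let $F_i^{(n)}$ be any vector bundle on $D_i^{(n)}\times U$ extending $F_i^{(n-1)}$. One exists because a vector bundle on an affine scheme is the image of an idempotent matrix, and idempotents lift modulo nilpotent ideals.

{\em The coordinates on $V$.} Each of $V$ and $M_n$ is a projective module over a ring of the form $\cO(Y)\otimes_\C B$ with $Y$ affine, and hence is projective over $B$. Write $V$ as a direct summand of a free $B$-module, and use the coordinates of that module.

{\em The left inverse $\rho$.} The cohomology of $G$ on $D\times U$ is computed, compatibly with base change, by a complex $K^0\to K^1$ of finitely generated projective $B$-modules \cite[\S 5]{M}. By hypothesis this map is injective over every residue field, so it is injective with projective cokernel. Thus $\ker\delta=H^0(D\times U,G)$ is zero and $H^1(D\times U,G)$ is projective. By \eqref{matrices}, the cokernel of $\delta$ is an extension of $M_{n-1}$ by $H^1(D\times U,G)$, and so is projective. Therefore $\delta$ has a $B$-linear left inverse. \qed

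\end{document}
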